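\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem,fullpage}
\usepackage[round]{natbib}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\cC}{\mathscr C}
\newcommand{\me}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\hm}{h_{\min}}
\newcommand{\fl}{f_{\min}}
\newcommand{\fu}{f_{\max}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\title{Commodity Price Equilibria without a Discounting Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouel, Ma and Stachurski showed that the competitive storage model with
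stochastic discounting has a unique stationary equilibrium when the sum of the
long-run bond yield and the depreciation rate is positive. We remove this
condition. With bounded inverse demand, an equilibrium always exists. It is
unique for all specifications of demand and output in exactly three cases: the
sum is positive; the sum is zero and storage has a positive unit cost; or the
sum is negative, the good depreciates and there is no unit cost. For zero unit
cost we give a necessary and sufficient condition for uniqueness in each
individual economy. For positive unit cost and a negative sum, deciding
uniqueness is NP-hard. Whenever uniqueness holds, it extends to nonstationary
and sunspot equilibria. We also treat general state spaces and unbounded
inverse demand.
\end{abstract}

\maketitle

\section{Introduction}

The competitive storage model explains commodity prices through the decisions
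of speculators who can carry stocks forward but cannot borrow from future
harvests \citep{Sam71,SS83,DL92,DL96,CB96}. Estimation and comparative statics
both require the model to determine a single price function. The classical
proofs obtain this from a constant interest rate that makes storage costly.

Real interest rates vary, however, and they can remain negative for years.
\citet{GMS24}, henceforth GMS, therefore let the discount factor depend on a
finite Markov chain. Their main result (Theorem~2.1 there) gives a unique
equilibrium pricing rule when $\kappa(M)+\delta>0$, where $\kappa(M)$ is the
yield on bonds of very long maturity and $\delta$ is the depreciation rate.
They also prove a converse, under compactness, irreducibility and stock-out
hypotheses, for unbounded inverse demand and no unit storage cost. The converse
does not cover the setting of their main theorem, in which prices have a finite
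ceiling. They also leave open the possibility of nonstationary equilibria.

The obstacle to going further is that $\kappa(M)+\delta>0$ is the source of
contraction. Without it, discounting no longer damps disagreement about prices
in the distant future.

In this paper we find the exact range of discount processes, depreciation rates
and unit storage costs $k$ over which the existence and uniqueness conclusion
of GMS holds. Existence needs no discounting condition at all.
Table~\ref{tab} summarizes uniqueness. In particular, when depreciation is the
only storage cost, as in the calibration of GMS, uniqueness holds on both sides
of the boundary $\kappa(M)+\delta=0$. In the lower right cell both outcomes
occur, and no polynomial-time test separates them unless
$\mathrm P=\mathrm{NP}$.

\begin{table}[ht]
\centering\small
\caption{Uniqueness of the pricing rule. The first row is due to GMS. The
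number $\mu$ is defined in \eqref{eq:mu}, for output with finite mean.}
\label{tab}
\begin{tabular}{lll}
\toprule
 & $k=0$ & $k>0$\\
\midrule
$\kappa(M)+\delta>0$ & always & always\\
$\kappa(M)+\delta=0$ & if and only if $\mu\le0$ & always\\
$\kappa(M)+\delta<0$ & always if $\delta>0$; exact spectral test if $\delta=0$
 & NP-hard to decide\\
\bottomrule
\end{tabular}
\end{table}

We add four results. First, a unique pricing rule governs every equilibrium
price process, which excludes bubbles and sunspots. Second, we characterize
strict monotonicity of the rule. Third, we prove uniqueness on general state
spaces. One of our conditions places no long-run restriction on interest rates.
Fourth, for unbounded inverse demand and $k=0$, the condition of GMS is
necessary and sufficient for a unique rule to exist, with no hypotheses on the
equilibrium dynamics.

Regarding related work, long-run discount conditions are used by \citet{MST20}
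for savings problems and by \citet{SZ21}, \citet{Toda21} and \citet{PSY26} for
dynamic programs. These papers require a discount operator with spectral radius
below one, while we mostly treat the opposite case. Closest in spirit are
\citet{BLL25,BLL26}, who prove uniqueness of positive solutions to a
Hamilton--Jacobi equation whose discount rate is negative in the long run.
Their equation is posed on a bounded domain and has no inventory or price
constraints.

On the technical side, Lemma~\ref{lm:barrier} adapts the scaling argument of
\citet{Kra64} and \citet{Lae75}. \citet{Col91} applied that argument to Euler
equations, and \citet{BLL26} center it at a subsolution, as we do. Bounding all
equilibria by extremal ones is familiar from \citet{MR90}. The use of
martingale convergence in the boundary case follows \citet{Sch76} and
\citet{CW00}. The spectral test for $\delta=0$ is analogous to the minimal
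speed formula for travelling waves in \citet{Wei82}.

Section~\ref{s:eq} sets out the model and the main theorem.
Section~\ref{s:np} examines individual economies with
$\kappa(M)+\delta\le0$. Section~\ref{s:ext} gives extensions and
Section~\ref{s:con} concludes. The appendices contain the proofs.

\section{Equilibrium Prices}\label{s:eq}

This section recalls the model of GMS and states when its equilibrium is
unique. The words increasing and decreasing are used in the weak sense.

\subsection{The Model}

Inventory $I_t\ge0$ costs $k\ge0$ per unit and depreciates at rate
$\delta\ge0$. With $\rho:=\me^{-\delta}$ and output $Y_t\ge b$, available supply
is $X_t=\rho I_{t-1}+Y_t$. Here $b$ is any real number. The inverse demand
function $p\colon[b,\infty)\to\mathbb R$ is continuous and strictly decreasing,
with ceiling $\bar p:=p(b)\in(0,\infty)$. We write
\[
 p^+:=\max\{p,0\},\qquad d(\xi):=\inf\{x\ge b:p(x)\le\xi\},\qquad \bar c:=d(0),
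\]
where $\inf\emptyset=\infty$. Thus $d$ is demand and $\bar c$ is the satiation
level.

The discount factor and output are $M_t=m(Z_t,\varepsilon_t)\ge0$ and
$Y_t=y(Z_t,\eta_t)$. The process $\{Z_t\}$ is a Markov chain with kernel $\Phi$
on a measurable space $\ZZ$. The sequences $\{\varepsilon_t\}$ and $\{\eta_t\}$
are {\sc iid}, independent of each other and of $\{Z_t\}$. Hats denote
next-period values, $\EE_z$ conditions on the current state $z$, and
$Y(z):=y(z,\eta)$. We assume that $\EE_z\hat M<\infty$ for all $z$.

An \emph{equilibrium process} is an adapted sequence $(P_t,I_t)$ with
$0\le I_t\le X_t-b$ and
\begin{equation}\label{eq:proc}
 P_t=p^+(X_t-I_t)
 =\min\bigl\{\max\{\rho\,\EE_tM_{t+1}P_{t+1}-k,\;p^+(X_t)\},\;\bar p\bigr\}.
\end{equation}
The positive part reflects free disposal. The filtration may carry sunspots,
provided that it does not alter the conditional law of
$(Z_{t+1},\varepsilon_{t+1},\eta_{t+1})$.

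\subsection{Discounting}

Define the operator $K$ by $Kv(z):=\rho\,\EE_z\hat Mv(\hat Z)$. The next
assumption is in force throughout, except in Theorems~\ref{t:exist}
and~\ref{t:gen} and Lemmas~\ref{lm:T}--\ref{lm:barrier}.

\begin{assumption}\label{a:fin}
The set $\ZZ$ is finite and $\Phi$ is irreducible. For each $z$, we have
$\EE\,m(z,\varepsilon)>0$ and $\PP_z\{p(\hat Y)>0\}>0$.
\end{assumption}

The last requirement is weaker than the standing condition of GMS, which is
\begin{equation}\label{eq:gms}
 \rho\,\EE_z\hat Mp(\hat Y)>k\quad\text{for all }z.
\end{equation}
GMS permit $\EE\,m(z,\varepsilon)=0$. That case of their existence and
uniqueness result is covered by Theorems~\ref{t:exist} and~\ref{t:gen}(i).

Under Assumption~\ref{a:fin}, $K$ is an irreducible nonnegative matrix. Let
$\lambda$ be its spectral radius. Let $h$ be the positive eigenvector with
$\max h=1$, and put $\hm:=\min h$. The asymptotic yield is
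\[
 \kappa(M):=-\lim_{n\to\infty}\frac1n\ln\EE\prod_{t=1}^nM_t .
\]
Since $\lambda^nh\le K^n\1\le\lambda^nh/\hm$, we have
$\lambda=\me^{-(\kappa(M)+\delta)}$. The discounting condition of GMS is
therefore $\lambda<1$. We do not impose it.

\subsection{Equilibrium}

Let $\cC$ be the set of bounded measurable functions $f\ge p^+$ on
$[b,\infty)\times\ZZ$ that are continuous and decreasing in the first argument.
The net value of a stored unit, at inventory $i$, is
\[
 G_f(i,z):=\rho\,\EE_z\hat Mf(\rho i+\hat Y,\hat Z)-k .
\]
For $f\in\cC$ and each $(x,z)$, the equation
\begin{equation}\label{eq:clear}
 p^+(x-i)=\min\bigl\{\max\{G_f(i,z),\,p^+(x)\},\;\bar p\bigr\}
\end{equation}
has a solution $i\in[0,x-b]$, and all solutions give the same price
$p^+(x-i)$ (see Appendix~\ref{ap:A}). We call this price $Tf(x,z)$. An
\emph{equilibrium pricing rule}, or simply a \emph{rule}, is a fixed point of
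$T$ in $\cC$.\footnote{Under \eqref{eq:gms} this agrees with the definition in
GMS. At positive prices the equations are the same. At a zero price, GMS
select the inventory $x^*(z)-\bar c$, where $x^*(z):=\inf\{x:f(x,z)=0\}$.
Condition \eqref{eq:gms} gives $x^*(z)>\bar c$, and letting $x\uparrow x^*(z)$
in \eqref{eq:clear} gives $G_f(x^*(z)-\bar c,z)=0$, as they require.}

\begin{theorem}[\textbf{Existence and Determinacy}]\label{t:exist}
There is a least rule $\fl$ and a greatest rule $\fu$. Every equilibrium process
satisfies
\[
 \fl(X_t,Z_t)\le P_t\le\fu(X_t,Z_t)\quad\text{almost surely, for all }t.
\]
If $\fl=\fu=f^*$, then $T^nf(\cdot,z)\to f^*(\cdot,z)$ locally uniformly, for
all $f\in\cC$ and all $z$.
\end{theorem}

Thus uniqueness of the rule implies that no equilibrium price depends on time,
history or sunspots, except through $(X_t,Z_t)$. We can now state the main
result.

\begin{theorem}[\textbf{The Exact Range of Uniqueness}]\label{t:main}
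Fix $\{Z_t\}$, $\{M_t\}$, $\delta$ and $k$. The rule is unique for every
specification of demand and output satisfying Assumption~\ref{a:fin} if and only
if one of the following holds:
\begin{enumerate}
\item $\kappa(M)+\delta>0$;
\item $\kappa(M)+\delta=0$ and $k>0$;
\item $\kappa(M)+\delta<0$, $k=0$ and $\delta>0$.
\end{enumerate}
In all other cases, uniqueness fails for some specification that has {\sc iid}
output and satisfies \eqref{eq:gms}.
\end{theorem}

In case (ii) the unit cost does the work of discounting. In case (iii),
speculation raises prices until the ceiling stops them. The proof shows that
$f^*\ge\bar ph$, so the ceiling binds, and storage earns an excess return, in
every state with $h(z)=1$. The equilibrium concept of GMS allows this.
Section~\ref{ss:unb} shows what changes when there is no ceiling.

The next result describes the shape of a rule.

\begin{proposition}[\textbf{Shape of the Pricing Rule}]\label{pr:shape}
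Let $f$ be a rule.
\begin{enumerate}
\item If \eqref{eq:gms} holds, then $f(x,z)=p(x)$ if and only if
$p(x)\ge\min\{G_f(0,z),\bar p\}$, and $f(x,z)=0$ if and only if $x\ge x^*(z)$.
At all other points $f(x,z)>p^+(x)$.
\item Suppose $k>(\lambda-1)\bar p$, as in cases (i) and (ii) of
Theorem~\ref{t:main}. Then every $f(\cdot,z)$ is strictly decreasing where it is
positive if and only if $G_f(0,z)\le\bar p$ for all $z$.
\end{enumerate}
\end{proposition}

Part (i) extends claims (i)--(iii) of Theorem~2.1 of GMS. Their claim (iv)
asserts strict monotonicity when $\rho\,\EE_z\hat M<1$. If that inequality holds
in every state, the claim follows from part (ii). It is not enough for the
inequality to hold in the current state.

\begin{example}
Let $Z_t$ alternate between $1$ and $2$, with $m(1)=5$ and $m(2)=1/10$. Let
$b=k=\delta=0$, $Y_t\equiv0$ and $p(x)=1-x$. Then $\lambda^2=1/2$ and
\eqref{eq:gms} holds. Since $G_{f^*}(i,2)\ge5(1-i)$, we have $f^*(x,2)=1$ for
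$x\le4/5$. Hence $G_{f^*}(i,1)=1/10$ for $i\le4/5$. It follows that
$f^*(\cdot,1)=1/10$ on $[9/10,17/10]$, although $\EE_1\hat M<1$.
\end{example}

\section{Nonpositive Yields}\label{s:np}

Outside the range in Theorem~\ref{t:main}, uniqueness depends on demand and
output. We now study this dependence.

\subsection{Zero Unit Cost}

Suppose first that $\lambda=1$. Then
$\tilde\Phi(z,\hat z):=K(z,\hat z)h(\hat z)/h(z)$ is an irreducible stochastic
matrix. Let $\tilde\pi$ be its stationary distribution, put
$c(z):=d(\bar ph(z))$, and define
\begin{equation}\label{eq:mu}
 \mu:=\begin{cases}
 \sum_z\tilde\pi(z)\,[\EE Y(z)-c(z)]&\text{if }\delta=0,\\[4pt]
 \inf\sum_{j\ge0}\rho^j\,[\essinf Y(z_j)-c(z_j)]&\text{if }\delta>0.
 \end{cases}
\end{equation}
The infimum is over all \emph{histories}, meaning sequences $(z_j)_{j\ge0}$ with
$\Phi(z_{j+1},z_j)>0$ for all $j$. If some $c(z)$ is infinite, then
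$\mu=-\infty$.

\begin{theorem}[\textbf{Uniqueness without Unit Costs}]\label{t:k0}
Let $k=0$. If $\kappa(M)+\delta=0$, assume also that $\EE Y(z)<\infty$ for all
$z$. There is more than one rule if and only if one of the following holds:
\begin{enumerate}
\item $\kappa(M)+\delta=0$ and $\mu>0$;
\item $\delta=0$, $\kappa(M)<0$, $\bar c<\infty$, and
$\kappa\bigl(M\me^{\alpha(\bar c-Y)}\bigr)\ge0$ for some $\alpha>0$.
\end{enumerate}
In case (i) there is a continuum of rules.
\end{theorem}

When $\lambda=1$, prices proportional to $h(Z_t)$ leave speculators indifferent.
The condition $\mu>0$ says that a buffer stock can support such prices, strictly
below the ceiling, forever with positive probability. (\citealp{Tow77}, studies
the related question of whether a stock can support a fixed price.) In case
(ii), surpluses accumulate fast enough to sustain a rule that decays
exponentially in $x$. A second rule stays bounded away from zero.

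\subsection{Positive Unit Cost}

Large unit costs restore uniqueness. So do small ones, if the good depreciates.

\begin{proposition}[\textbf{Thresholds for the Unit Cost}]\label{pr:k}
The following statements hold.
\begin{enumerate}
\item If $k>(\lambda-1)\bar p/\hm$, then the rule is unique.
\item Let $\lambda>1$ and $\delta>0$, and fix all primitives except $k$. For all
sufficiently small $k\ge0$, the rule is unique and satisfies $f^*\ge\bar ph$.
\item If $0<k\le(\lambda-1)\bar p\,\hm$, then uniqueness fails for some
{\sc iid} output process and some $p$ with ceiling $\bar p$.
\end{enumerate}
\end{proposition}

If $\EE_z\hat M$ does not depend on $z$, then $\hm=1$ and the thresholds in (i)
and (iii) coincide. In general there is a gap between them. One would like an
explicit test for each economy, as in Theorem~\ref{t:k0}. The next result rules
out an efficient one, unless $\mathrm P=\mathrm{NP}$.

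\begin{theorem}[\textbf{Hardness of the Remaining Case}]\label{t:np}
Consider economies with $k>0$ and $\kappa(M)+\delta<0$ that satisfy
\eqref{eq:gms}, in which $\rho=1/2$, $p$ has three linear pieces, each $Y(z)$
takes at most two values, and all data are rational. Deciding whether such an
economy has a unique rule is NP-hard.
\end{theorem}

\section{Extensions}\label{s:ext}

\subsection{General State Spaces}

Here we drop Assumption~\ref{a:fin}. Since the state may record the date and the
whole past, discount factors need be neither stationary nor Markov.

\begin{theorem}[\textbf{Uniqueness on General State Spaces}]\label{t:gen}
Each of the following conditions implies that the rule is unique.
\begin{enumerate}
\item The only bounded measurable $v\ge0$ with $v\le Kv$ is $v=0$. This is the
case if $\liminf_nK^n\1(z)=0$ for all $z$.
\item There are $\gamma>0$ and a finite measurable $w\ge\bar p$ on $\ZZ$ with
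$Kw-k\le w-\gamma$.
\item $k=0$, $\delta>0$, and every $Y(z)$ is stochastically dominated by one
random variable $\bar Y$ with $\essinf\bar Y=b$ and $\EE\ln(1+\bar Y-b)<\infty$.
\end{enumerate}
Under (iii) there are functions $R_n\to0$ pointwise, depending only on $p$,
$\delta$ and the law of $\bar Y$, such that
$T^np^+(x,z)\ge[1-R_n(x)]\,T^n\bar p(x,z)$.
\end{theorem}

Condition (iii) and its error bound do not involve $\{M_t\}$. For example, let
output be {\sc iid} and truncated normal with lower endpoint $b$, and let
depreciation be the only storage cost. Then the rule is unique even if
$\ln M_t$ is a Gaussian random walk. The requirement $\essinf\bar Y=b$ cannot be
dropped, by Theorem~\ref{t:k0}(i) with $M_t\equiv\me^\delta$.

\subsection{Unbounded Inverse Demand}\label{ss:unb}

We restore Assumption~\ref{a:fin} and, as in Appendix~A of GMS, allow
$\bar p=\infty$. Thus $p(x)\to\infty$ as $x\downarrow b$, and we assume
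$\EE p^+(Y(z))<\infty$ for all $z$. Let $\cC$ now consist of the functions
$f\ge p^+$ on $(b,\infty)\times\ZZ$ that are continuous and decreasing in $x$ and
satisfy $\EE f(Y(z),z)<\infty$. Every rule then has $f-p^+$ bounded (see
Appendix~\ref{ap:C}), so it lies in the space used by GMS.

\begin{theorem}[\textbf{Equilibrium without a Ceiling}]\label{t:unb}
Let $\bar p=\infty$.
\begin{enumerate}
\item If $\kappa(M)+\delta>0$, or if $\kappa(M)+\delta=0$ and $k>0$, then there
is exactly one rule.
\item If $\kappa(M)+\delta\le0$ and $k=0$, then there are either no rules or
infinitely many.
\item If $\kappa(M)+\delta<0$ and $\inf p>k/(\lambda-1)$, then there is no rule.
\end{enumerate}
\end{theorem}

The first case in (i) is due to GMS (their Theorem~A.1). Parts (ii) and (iii)
show that (i) is the exact range over which a unique rule exists for all demand
and output specifications. For $k=0$, each individual economy has exactly one
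rule if and only if $\kappa(M)+\delta>0$. Proposition~G.1 of GMS excludes
integrable solutions when this inequality fails, but it needs the hypotheses on
equilibrium dynamics mentioned in the introduction.

\section{Conclusion}\label{s:con}

With a finite price ceiling, the long-run yield condition is not needed for
existence, and it is only one of three routes to uniqueness. Without a ceiling
or a unit cost, it is exactly the condition for a unique rule to exist. Two
questions remain open here: the best threshold between parts (i) and (iii) of
Proposition~\ref{pr:k}, and a version of Theorem~\ref{t:k0} for infinite state
spaces.

\appendix
\numberwithin{equation}{section}

\section{Proof of Section~\ref{s:eq} Results}\label{ap:A}

Theorem~\ref{t:main} relies on Section~\ref{s:np} and is proved in
Appendix~\ref{ap:B}.

Fix $f\in\cC$ and $(x,z)$. Denote the left and right sides of \eqref{eq:clear}
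by $A(i)$ and $B_f(i)$. Both are continuous on $[0,x-b]$, the second by dominated
convergence. The function $A$ increases from $p^+(x)$ to $\bar p$, and $B_f$ is
decreasing with values in $[p^+(x),\bar p]$. Hence they meet, and they take the
same value at all meeting points. So $Tf(x,z)$ is well defined. Put
$i_f:=x-d(Tf(x,z))$.

\begin{lemma}\label{lm:T}
Let $f,g\in\cC$, and evaluate $Tf$, $Tg$, $i_f$ and $i_g$ at $(x,z)$.
\begin{enumerate}
\item For each $i\in[0,x-b]$, the value $Tf$ lies between $A(i)$ and $B_f(i)$,
and hence between $p^+(x-i)$ and $G_f(i,z)$.
\item The point $i_f$ solves \eqref{eq:clear}. If $Tf<\bar p$, then
$G_f(i_f,z)\le Tf$. If $Tf>p^+(x)$, then $G_f(i_f,z)\ge Tf$.
\item $T$ is order preserving, and $|Tf-Tg|\le|G_f(i_g,z)-G_g(i_g,z)|$. The bound
remains valid if $f$ and $g$ are paired with different values of $k$.
\item If $Tf<Tg$, then $G_f(i_f,z)\le Tf<Tg\le G_g(i_f,z)$.
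\item $Tf\in\cC$, and any modulus of continuity for $p^+$ is one for
$Tf(\cdot,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from monotonicity of $A$ and $B_f$. The second holds
because $B_f(i)$ is the projection of $G_f(i,z)$ onto an interval containing
$A(i)$.

(ii) If $Tf>0$, then $i_f$ is the only point at which $A=Tf$. If $Tf=0$, then
$i_f=x-\bar c$ is no smaller than any meeting point, so $A(i_f)=B_f(i_f)=0$. The
inequalities follow from $Tf=B_f(i_f)$.

(iii) By (i), $Tf$ lies between $Tg=B_g(i_g)$ and $B_f(i_g)$.

(iv) We have $i_f<i_g$, $Tf<\bar p$ and $Tg>p^+(x)$. Apply (ii) and monotonicity
of $G_g$.

(v) Set $p^+=\bar p$ to the left of $b$. This function is bounded, monotone and
continuous, hence uniformly continuous. By (i),
\begin{equation}\label{eq:inf}
 Tf(x,z)=\inf_{i\ge0}\max\bigl\{p^+(x-i),\,\min\{G_f(i,z),\bar p\}\bigr\}.
\end{equation}
Monotonicity in $x$ and the modulus of continuity pass to the infimum. It can be
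taken over rational $i$, which gives measurability.
\end{proof}

By (iii) and dominated convergence, $T$ is continuous under bounded pointwise
convergence. Together with (v), this shows that every monotone sequence $T^nf$
converges to a rule.

\begin{proof}[Proof of Theorem~\ref{t:exist}]
We have $p^+\le Tf\le\bar p$ for all $f\in\cC$. Hence $T^np^+$ increases to a
rule $\fl$, $T^n\bar p$ decreases to a rule $\fu$, and
$T^np^+\le T^{n+1}f\le T^n\bar p$. This proves extremality. With
Lemma~\ref{lm:T}(v), it also proves the convergence claim.

Take an equilibrium process. If $P_{t+1}\le f(X_{t+1},Z_{t+1})$, then
\eqref{eq:proc} gives $P_t=A(I_t)\le B_f(I_t)$ at the state $(X_t,Z_t)$. By
Lemma~\ref{lm:T}(i), $P_t\le Tf(X_t,Z_t)$. Starting from $P_{t+n}\le\bar p$, we
obtain $P_t\le T^n\bar p(X_t,Z_t)$ for all $n$. The lower bound follows in the
same way from $P_{t+n}\ge p^+(X_{t+n})$.
\end{proof}

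The formula for $G_u$ makes sense for every measurable $u\ge0$. Call $u$ a
\emph{supersolution} if, at each $(x,z)$, either $u(x,z)\ge\bar p$ or
\[
 \max\{p^+(x-i),\,G_u(i,z)\}\le u(x,z)\quad\text{for some }i\in[0,x-b].
\]

\begin{lemma}\label{lm:sub}
Every supersolution dominates $\fl$. If $v\colon\ZZ\to[0,\bar p]$ is measurable
and $v\le(Kv-k)^+$, then there is a rule that lies above $v$ and below every
supersolution $u\ge v$.
\end{lemma}

\begin{proof}
A supersolution $u$ satisfies $u\ge p^+$, and $f\le u$ implies $Tf\le u$ by
Lemma~\ref{lm:T}(i). This gives the first claim. If $f\ge v$, then
$G_f\ge Kv-k$, so $B_f\ge v$ and $Tf\ge v$. Hence $T^n\max\{p^+,v\}$ increases to
a rule with the stated properties.
\end{proof}

The next lemma replaces contraction.

\begin{lemma}\label{lm:barrier}
Let $f\le g$ be rules, let $w\ge0$ be finite and measurable, and let $\gamma>0$.
Then $f=g$ under either of the following conditions:
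\begin{enumerate}
\item $w\ge g$, and $G_w(i,z)\le w(x,z)-\gamma$ for all $i,x,z$;
\item $w\le f$, and $G_w(i,z)\ge w(x,z)+\gamma$ for all $i,x,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C>0$ be an upper bound for $g-f$. In case (i), let $\theta$ be the least
number in $[0,1]$ with $g-f\le\theta(w-f)$. The map $u\mapsto G_u$ is affine and
order preserving. At a point where $f<g$, Lemma~\ref{lm:T}(iv) therefore gives
\[
 g\le G_g(i_f,z)\le(1-\theta)G_f(i_f,z)+\theta G_w(i_f,z)
 \le(1-\theta)f+\theta w-\theta\gamma .
\]
Hence $(1+\theta\gamma/C)(g-f)\le\theta(w-f)$. This also holds where $f=g$.
Minimality of $\theta$ forces $\theta=0$.

In case (ii), let $\theta$ be the least number in $[0,1]$ with
$g-f\le\theta(g-w)$. Where $f<g$,
\[
 f\ge G_f(i_f,z)\ge(1-\theta)G_g(i_f,z)+\theta G_w(i_f,z)
 \ge(1-\theta)g+\theta w+\theta\gamma .
\]
So $(1+\theta\gamma/C)(g-f)\le\theta(g-w)$ everywhere, and again $\theta=0$.
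\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:shape}]
(i) If $f(x,z)=p(x)$, then $i_f=0$ and $B_f(0)=p(x)$, so
$p(x)\ge\min\{G_f(0,z),\bar p\}$. Conversely, this inequality and \eqref{eq:gms}
give $p(x)>0$ and $A(0)=B_f(0)=p(x)$. The other claims hold because
$f(\cdot,z)$ is continuous and decreasing and $f\ge p^+$.

(ii) If $G_f(0,z)>\bar p$, then $f(x,z)=\bar p$ for all $x$ near $b$. Now suppose
$G_f(0,z)\le\bar p$ for all $z$. Let $v(z)$ be the supremum of the positive
values that $f(\cdot,z)$ takes on a whole nondegenerate interval, with $v(z)=0$
if there are none. Let $\xi$ be such a value. In the interior of the interval we
have $f>p^+$, so $\xi=G_f(x-d(\xi),z)$. Thus $G_f(\cdot,z)=\xi$ on some
$[i_1,i_2]$ with $i_1<i_2$. Since $f$ is decreasing, $f(\cdot,\hat Z)$ is almost
surely constant on $[\rho i_1+\hat Y,\rho i_2+\hat Y]$, and so it is at most
$v(\hat Z)$ there. Hence $v\le(Kv-k)^+$.

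If $v\ne0$, then at a maximizer $z$ of $v/h$ we obtain
$0<v(z)\le\lambda v(z)-k$. This implies $\lambda\ge1$ and
$k\le(\lambda-1)\bar p$, a contradiction.
\end{proof}

\section{Proof of Section~\ref{s:np} Results}\label{ap:B}

\begin{lemma}\label{lm:pos}
If $k=0$, then every rule is strictly positive.
\end{lemma}

\begin{proof}
Otherwise, choose a zero $(x,z)$ of the rule $f$ with the smallest $x$. Then
$x\ge\bar c$, and $G_f(x-\bar c,z)\le0$ by Lemma~\ref{lm:T}(ii). So
$f(\rho(x-\bar c)+\hat Y,\hat Z)=0$ almost surely. With positive probability
$\hat Y<\bar c$, and then $\rho(x-\bar c)+\hat Y<x$. This contradicts the choice
of $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:k}]
(i) Let $w=\bar ph/\hm$. Then $w\ge\bar p$, and $Kw-k-w=(\lambda-1)w-k<0$ on the
finite set $\ZZ$. Apply Lemma~\ref{lm:barrier}(i) to $\fl$ and $\fu$.

(ii) Choose $R$ so that $\pi:=\min_z\PP\{Y(z)\le R\}$ satisfies $\pi\lambda>1$.
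Put $\bar x:=b+(R-b)/(1-\rho)$, so that $\rho(x-b)+R\le x$ for $x\ge\bar x$. Let
$T_k$ and $f_k$ be the operator and the least rule at cost $k$, and set
$a_k(x):=\min_zf_k(x,z)/h(z)$. Lemma~\ref{lm:T}(i) with $i=x-b$ gives
\[
 a_k(x)\ge\min\{\bar p,\;\pi\lambda a_k(x)-k/\hm\}\qquad(x\ge\bar x).
\]
So on $[\bar x,\infty)$ the continuous function $a_k$ takes no value in
$(Ck,\bar p)$, where $C:=1/[(\pi\lambda-1)\hm]$.

By Lemma~\ref{lm:T}(iii),
$f_k\ge T_k^np^+\ge T_0^np^+-k\sum_{j<n}K^j\1$ for every $n$. Therefore
$\liminf_{k\to0}a_k(\bar x)\ge a_0(\bar x)$, which is positive by
Lemma~\ref{lm:pos}. For all small $k\ge0$ we thus have
$Ck<\min\{a_k(\bar x),\bar p\}$. Continuity gives $a_k\ge\bar p$ on
$[\bar x,\infty)$, and monotonicity gives $f_k\ge\bar ph$ everywhere. If also
$k<(\lambda-1)\bar p\,\hm$, then Lemma~\ref{lm:barrier}(ii) applies with
$w=\bar ph$.

(iii) Here $\lambda>1$. Take $b=0$, {\sc iid} output, and
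\begin{equation}\label{eq:ex}
 p(x)=\begin{cases}\bar p(1-x),&x\le1,\\ 1/x-1,&x\ge1,\end{cases}
 \qquad
 \PP\{Y=0\}=\frac1{2\lambda}=1-\PP\{Y=H\}.
\end{equation}
Let $x_0=0$ and $x_{n+1}=1+x_n/\rho$. Choose $N\ge1$ with
$2^{-N}\bar p/\hm\le k$, and let $H=x_N$. Define
$u(x,z)=2^{-n}\bar ph(z)/\hm$ for $x\in[x_n,x_{n+1})$ and $n<N$, and $u(x,z)=0$
for $x\ge H$.

We check that $u$ is a supersolution. On $[0,1)$ we have $u\ge\bar p$. For
$x\ge1$, let $n\le N$ be the largest index with $x\ge x_n$, and take $i=x-1$.
Then $p^+(x-i)=0$ and $\rho i\ge x_{n-1}$, so
\[
 G_u(i,z)\le\frac1{2\lambda}\,2^{-(n-1)}\frac{\bar p\,Kh(z)}{\hm}-k
 =2^{-n}\frac{\bar ph(z)}{\hm}-k\le u(x,z).
\]
Hence $\fl(H,z)=0$. But $v=\bar ph$ satisfies $v\le Kv-k$, so $\fu\ge\bar ph>0$ by
Lemma~\ref{lm:sub}.
\end{proof}

We need two more lemmas for Theorem~\ref{t:k0}. When $\delta=0$ and
$\bar c<\infty$, put
\[
 K_\alpha(z,\hat z):=K(z,\hat z)\,\EE\,\me^{\alpha(\bar c-Y(\hat z))}
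 \qquad(\alpha>0).
\]
This matrix is finite and irreducible. Its spectral radius $s(K_\alpha)$
satisfies $\kappa(M\me^{\alpha(\bar c-Y)})=-\ln s(K_\alpha)$.

\begin{lemma}\label{lm:decay}
Let $k=\delta=0$ and $\lambda>1$. Suppose a rule $f$ satisfies $f(x,z)\to0$ as
$x\to\infty$, for all $z$. Then $\bar c<\infty$, and $s(K_\alpha)\le1$ for some
$\alpha>0$.
\end{lemma}

\begin{proof}
Let $c\in(b,\bar c)$. For large $x$ we have $f(x,z)<p(c)$, so
Lemma~\ref{lm:T}(i) with $i=x-c$ gives
\begin{equation}\label{eq:lin}
 f(x,z)\ge\sum_{\hat z}K(z,\hat z)\,\EE f(x-c+Y(\hat z),\hat z).
\end{equation}

We first bound the oscillation of $F:=\ln f$, which is finite by
Lemma~\ref{lm:pos}. Let $\varphi(x):=\min_zf(x,z)$. By Assumption~\ref{a:fin},
there are $c\in(b,\bar c)$ and $\gamma>0$ with $\PP_z\{\hat Y\le c-\gamma\}>0$
for all $z$. So \eqref{eq:lin} gives $\varphi(x)\ge a_1\varphi(x-\gamma)$ for
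large $x$. Here and below the $a_j$ are positive constants. Next choose $R\ge0$
with $\PP\{Y(z)\le c+R\}>0$ for all $z$. Then $f(x,z)\ge a_2f(x+R,\hat z)$ for
large $x$ whenever $K(z,\hat z)>0$. By irreducibility and monotonicity,
$\varphi(x)\ge a_3\max_zf(x+|\ZZ|R,z)$ for large $x$. The two bounds on $\varphi$
yield a constant $C$ such that
\begin{equation}\label{eq:harn}
 |F(x',z')-F(x,z)|\le C(1+|x'-x|)\quad\text{for all large $x,x'$ and all $z,z'$.}
\end{equation}

Fix $z_0$. By \eqref{eq:harn}, along some sequence $n\to\infty$ the limits
\[
 \alpha:=\lim\frac{F(n,z_0)-F(2n,z_0)}n\ge0,\qquad
 u(z):=\lim\frac1n\int_n^{2n}[F(x,z)-F(x,z_0)]\,\mathrm dx
\]
exist and are finite. For fixed real $t$, \eqref{eq:harn} also gives
\begin{align*}
 \int_n^{2n}[F(x+t,\hat z)-F(x,\hat z)]\,\mathrm dx
 &=\int_0^t[F(2n+s,\hat z)-F(n+s,\hat z)]\,\mathrm ds\\
 &=t\,[F(2n,z_0)-F(n,z_0)]+O(1).
\end{align*}
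So the average of $F(x+t,\hat z)-F(x,z)$ over $[n,2n]$ tends to
$-\alpha t+u(\hat z)-u(z)$.

Now take any $c\in(b,\bar c)$. Divide \eqref{eq:lin} by $f(x,z)$ and average over
$[n,2n]$. Jensen's inequality and Fatou's lemma give
\[
 1\ge\sum_{\hat z}K(z,\hat z)\,\EE\,\me^{\alpha(c-Y(\hat z))}\,
 \me^{u(\hat z)-u(z)} .
\]
If $\alpha=0$, then $K\me^u\le\me^u$, contradicting $\lambda>1$. So $\alpha>0$.
Letting $c\uparrow\bar c$ shows that $\bar c<\infty$ and
$K_\alpha\me^u\le\me^u$.
\end{proof}

\begin{lemma}\label{lm:run}
Let $\rho<1$, and let $\{Z_t\}$ be a finite irreducible chain independent of
$\{\eta_t\}$. Let $\zeta_t=\zeta(Z_t,\eta_t)$ be bounded below, with
$\EE\ln(1+|\zeta(z,\eta)|)<\infty$ for all $z$. For each history $(z_j)$,
almost surely,
\[
 \liminf_{t\to\infty}\sum_{j<t}\rho^j\zeta_{t-j}
 \le\sum_{j\ge0}\rho^j\essinf\zeta(z_j,\eta).
\]
\end{lemma}

\begin{proof}
Every state has positive stationary probability, so we may take
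$(Z_t,\eta_t)$ to be two-sided, stationary and ergodic. The series
$S_t:=\sum_{j\ge0}\rho^j\zeta_{t-j}$ converges by the moment condition. It
differs from the sum in the statement by $\rho^tS_0$, which tends to zero.

Choose $C$ with $\PP\{S_0\le C,\,Z_0=z\}>0$ for all $z$, and fix $n$. With
positive probability, $S_0\le C$, $Z_{n-j}=z_j$ for $j\le n$, and
$\zeta_{n-j}\le\essinf\zeta(z_j,\eta)+1/n$ for $j<n$. By ergodicity, the
inequality
\[
 S_t\le\rho^nC+\sum_{j<n}\rho^j[\essinf\zeta(z_j,\eta)+1/n]
\]
holds infinitely often, almost surely. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:k0}]
Proposition~\ref{pr:k} gives uniqueness when $\lambda<1$, and when $\lambda>1$
and $\delta>0$. We treat the other cases in three steps.

\emph{Step 1: $\lambda>1$ and $\delta=0$.} Let $v(z):=\inf_x\fl(x,z)$. Since
$G_{\fl}\ge Kv$, we have $v\ge\min\{Kv,\bar p\}$. By irreducibility, $v$ is
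either zero or strictly positive. If it is positive, then
Lemma~\ref{lm:barrier}(ii), with $w$ a small multiple of $h$, gives uniqueness.
If it is zero, then Lemma~\ref{lm:decay} gives condition (ii) of the theorem.

Conversely, suppose condition (ii) holds. Let $h_\alpha$ be a positive
eigenvector of $K_\alpha$, and set $u(x,z):=C\me^{-\alpha x}h_\alpha(z)$. Choose
$C$ so that $u\ge\bar p$ for $x\le\bar c$. For $x>\bar c$ and $i=x-\bar c$, we
have $p^+(x-i)=0$ and $G_u(i,z)=s(K_\alpha)u(x,z)\le u(x,z)$. So $u$ is a
supersolution, and $\fl(x,z)\to0$ as $x\to\infty$. But $\fu\ge\bar ph$ by
Lemma~\ref{lm:sub}.

\emph{Step 2: if $\lambda=1$, multiplicity implies $\mu>0$.} Let $\tilde\PP$ be
the law under which $\{Z_t\}$ has kernel $\tilde\Phi$ and $\{\eta_t\}$ is
unchanged. Then
\begin{equation}\label{eq:tw}
 G_u(i,z)=h(z)\,\tilde\EE_z\bigl[u(\rho i+\hat Y,\hat Z)/h(\hat Z)\bigr].
\end{equation}
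Write $f=\fl$ and $g=\fu$. Start at a state where $f<g$, and use the inventories
$I_t=X_t-d(f(X_t,Z_t))$. Let $\sigma$ be the first date at which
$f(X_t,Z_t)=g(X_t,Z_t)$. Let $V_t$ and $W_t$ be the processes
$f(X_t,Z_t)/h(Z_t)$ and $g(X_t,Z_t)/h(Z_t)$, stopped at $\sigma$.

By Lemma~\ref{lm:T}(iv) and \eqref{eq:tw}, $V$ is a bounded supermartingale and
$W$ is a bounded submartingale under $\tilde\PP$. Both converge, and
$\tilde\EE(W_\infty-V_\infty)\ge W_0-V_0>0$. So $V_\infty<W_\infty$ with positive
probability. On this event $\sigma=\infty$. Moreover $W_\infty\le\bar p$ almost
surely on this event, because $h(Z_t)=1$ infinitely often.

On almost every such path there is therefore a $\theta\in(0,1)$ with
$f(X_t,Z_t)\le\theta\bar ph(Z_t)$ for all large $t$. Since
$d(f(X_t,Z_t))\le X_t$ and every state recurs, each $d(\theta\bar ph(z))$ is
finite. These numbers exceed the corresponding $c(z)$ by at least some
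$\gamma>0$. Hence
\[
 0\le I_t\le\rho I_{t-1}+Y_t-c(Z_t)-\gamma\quad\text{for all large }t.
\]
If $\delta=0$, the law of large numbers gives $\mu\ge\gamma$. If $\delta>0$,
iteration gives
\[
 \liminf_{t\to\infty}\sum_{j<t}\rho^j[Y_{t-j}-c(Z_{t-j})]\ge\frac\gamma{1-\rho}.
\]
The kernels $\Phi$ and $\tilde\Phi$ have the same histories, so the left side is
almost surely at most $\mu$ by Lemma~\ref{lm:run}. In both cases $\mu>0$.

\emph{Step 3: if $\lambda=1$, $\mu>0$ implies a continuum.} Put
$c_\theta(z):=d(\theta\bar ph(z))$. Each $c(z)$ is finite, so $c_\theta\to c$ as
$\theta\uparrow1$. Fix any $\theta<1$ so close to one that \eqref{eq:mu} remains
positive with $c_\theta$ in place of $c$. Define
\[
 J_0=x-c_\theta(z),\qquad J_t=\rho J_{t-1}+Y_t-c_\theta(Z_t),
\]
and let $\psi(x,z):=\tilde\PP_z\{J_t<0\text{ for some }t\ge0\}$.

We claim that $\psi(x,z)\to0$ as $x\to\infty$. For $\delta=0$ this follows from
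the law of large numbers. For $\delta>0$, take $x$ so large that
$J_0\ge\sum_j\rho^j[\essinf Y(z_j)-c_\theta(z_j)]$ for some history with $z_0=z$.
By induction, $J_t$ almost surely dominates the corresponding sum for a history
with $z_0=Z_t$. All these sums are positive, so $\psi(x,z)=0$.

Let $u:=\bar ph\,(\theta+\psi/\hm)$. If $x<c_\theta(z)$, then $\psi=1$ and
$u\ge\bar p$. Otherwise take $i=x-c_\theta(z)$. Then
$p^+(x-i)=\theta\bar ph(z)\le u(x,z)$, and $G_u(i,z)=u(x,z)$ by \eqref{eq:tw} and
the Markov property. So $u$ is a supersolution. By Lemma~\ref{lm:sub}, there is a
rule between $\theta\bar ph$ and $u$. It tends to $\theta\bar ph$ as
$x\to\infty$, so distinct values of $\theta$ give distinct rules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Cases (i) and (ii) follow from Proposition~\ref{pr:k}(i), and case (iii) from
Proposition~\ref{pr:k}(ii). Three cases remain.

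If $\lambda=1$ and $k=0$, let output equal a constant $y_0$ with
$0<p(y_0)<\bar p\,\hm$. Then \eqref{eq:gms} holds and $c(z)<y_0$ for all $z$. So
$\mu>0$, and Theorem~\ref{t:k0}(i) applies.

If $\lambda>1$ and $k>0$, use the example in Proposition~\ref{pr:k}(iii) with
$\bar p$ large. In \eqref{eq:ex} we have $\EE p(Y)\ge\bar p/(2\lambda)-1$ for
every $H$, so \eqref{eq:gms} holds.

If $\lambda>1$ and $k=\delta=0$, use \eqref{eq:ex} with $\bar p>2\lambda$, so that
\eqref{eq:gms} holds. Here $\bar c=1$. For $\alpha=\ln(3/2)$ we have
$s(K_\alpha)\le3/4+(3\lambda/2)\me^{-\alpha H}$, which is below one for large
$H$. Theorem~\ref{t:k0}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:np}]
We reduce from {\sc Partition}, which is NP-complete \citep{Karp72}. Given
positive integers $a_1,\dots,a_n$ with even sum $2L$, the question is whether
some subset has sum $L$. Let $\eta,\eta_1,\dots,\eta_n$ be independent and
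uniform on $\{0,1\}$, and put
\[
 Q_j(s):=\PP\Bigl\{s+\sum_{l>j}a_l\eta_l\le L\Bigr\},\qquad Q:=Q_0(0).
\]
By symmetry, $Q=1/2$ if no such subset exists, and $Q\ge1/2+2^{-n}$ otherwise.

\emph{The economy.} Let $\rho=1/2$ and
\[
 k=\frac{2^{-n}}{64n},\qquad\omega=2k(1-16k),\qquad\nu=2^{-n-2},\qquad
 b=-2^{-n-1}(L+1).
\]
Let $p$ interpolate linearly between $(b,1)$, $(-\nu,1-k)$, $(0,4k)$ and $(L,0)$,
with the last piece continued to infinity. Let $\ZZ=\{0,\dots,n+2\}$. From $0$
the chain moves to $0$ or $1$ with equal probability. From $1$ it follows the
path $1\to2\to\dots\to n+2\to0$. Discounting and output are as follows:
\[
\begin{array}{c|ccccc}
 z&0&1&2\le j\le n&n+1&n+2\\ \hline
 \rho\,m(z)&2+4k&2\omega&1&1&2k\\
 Y(z)&0&2^{-1}a_1\eta&2^{-j}a_j\eta&b&b
\end{array}
\]
The data can be computed in polynomial time, and $\lambda\ge K(0,0)=1+2k>1$.
Output never exceeds $L$, so $\EE p(Y(z))\ge2k$ for all $z$. Each state other
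than $n+1$ has a successor with $K(z,\hat z)\ge1$, while
$K(n+1,n+2)p(b)=2k$. Hence \eqref{eq:gms} holds.

\emph{Prices along the path.} Let $f$ be any rule. Since $G_f(\cdot,n+1)\le k$, we
have $p^+\le f(\cdot,n+1)\le\max\{p^+,k\}$. We claim that, for $1\le j\le n$ and
integers $s\ge0$,
\begin{equation}\label{eq:gad}
 f(2^{-j}s,j)\le Q_j(s)+4k,\qquad f(2^{-j}s+\nu,j)\ge Q_j(s)-(n+2-j)k .
\end{equation}
Apply Lemma~\ref{lm:T}(i). For the first bound take $i=x$, so that
$p(x-i)=4k$ and $\rho i=2^{-j-1}s$. For the second take $i=x+\nu$, so that
$p(x-i)=1-k$ and $\rho i=2^{-j-1}s+\nu$.

When $j=n$, next-period supply under the first choice is $2^{-n-1}(s-L-1)$. This
is nonnegative if $s>L$, and the next price is then at most $4k$. Under the
second choice, supply is at most $-\nu$ if $s\le L$, and the next price is then
at least $1-k$. As prices lie in $[0,1]$, this proves \eqref{eq:gad} for $j=n$.
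Backward induction, using $Q_j(s)=\EE Q_{j+1}(s+a_{j+1}\eta)$, proves it for
$j<n$. In particular,
\[
 \EE f(Y(1),1)\le Q+4k,\qquad\EE f(\nu+Y(1),1)\ge Q-(n+1)k .
\]

\emph{Prices in state $0$.} Here
\[
 G_f(i,0)=(1+2k)f(i/2,0)+\omega\,\EE f(i/2+Y(1),1)-k .
\]
Lemma~\ref{lm:sub}, with $v$ the indicator of state $0$, gives
$\fu(\cdot,0)\equiv1$.

Suppose $Q=1/2$. Note that $\omega(1/2+4k)\le k-8k^2$. If $g\in\cC$ satisfies
$g\le\fl$ and $g(0,0)\le4k$, then
\[
 G_g(0,0)\le(1+2k)4k+(k-8k^2)-k=4k,
\]
so $Tg(0,0)\le4k$. Iterating from $p^+$ gives $\fl(0,0)\le4k<1$. Uniqueness
fails.

Suppose instead that $Q\ge1/2+2^{-n}$, and let $f$ be any rule. Then
\[
 \omega\,[Q-(n+1)k]\ge k(1-16k)(1+2^{-n})>k,
\]
so $G_f(2\nu,0)>f(\nu,0)$. Lemma~\ref{lm:T}(i), with $x=\nu$ and $i=2\nu$, forces
$f(\nu,0)\ge1-k$. For $x\ge\nu$, the choice $i=x+\nu$ has $i/2\le x$ and gives
\[
 f(x,0)\ge\min\{1-k,\;(1+2k)f(x,0)-k\}.
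\]
So $f(x,0)\notin(1/2,1-k)$. By continuity, $v_0:=\inf_xf(x,0)\ge1-k$. Since also
$v_0\ge\min\{1,(1+2k)v_0-k\}$, we get $f(\cdot,0)\equiv1$. The equation $f=Tf$ now
determines $f(\cdot,n+2),\dots,f(\cdot,1)$ in turn.

Thus the rule is unique if and only if the instance has a partition.
\end{proof}

\section{Proof of Section~\ref{s:ext} Results}\label{ap:C}

\begin{proof}[Proof of Theorem~\ref{t:gen}]
(i) The function $v(z):=\sup_x(\fu-\fl)(x,z)$ is bounded, and it is measurable by
continuity in $x$. Lemma~\ref{lm:T}(iii) gives $v\le Kv$, so $v=0$. For the
second sentence, note that $v\le Kv$ implies $v\le(\sup v)K^n\1$.

(ii) This is Lemma~\ref{lm:barrier}(i).

(iii) Define increasing functions with values in $[0,1]$ by
\[
 R_0:=1-p^+/\bar p,\qquad
 R_{n+1}(x):=\min\bigl\{R_0(x),\;\EE R_n(\rho(x-b)+\bar Y)\bigr\}.
\]
Let $f_n=T^np^+$ and $g_n=T^n\bar p$. We show by induction that
$f_n\ge(1-R_n)g_n$. For every $n$ we have $f_n\ge p^+\ge(1-R_0)g_n$, which covers
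$n=0$.

Assume the claim for $n$. Consider a point $(x,z)$ where $f_{n+1}<g_{n+1}$, and
let $i=i_{f_n}\le x-b$. Both $1-R_n$ and $g_n(\cdot,\hat z)$ are decreasing.
Chebyshev's covariance inequality and stochastic dominance give, for each
$\hat z$,
\[
 \EE f_n(\rho i+Y(\hat z),\hat z)
 \ge\bigl[1-\EE R_n(\rho(x-b)+\bar Y)\bigr]\,\EE g_n(\rho i+Y(\hat z),\hat z).
\]
Apply $K$ in the variable $\hat z$. Since $k=0$, the same inequality holds
between $G_{f_n}(i,z)$ and $G_{g_n}(i,z)$. By Lemma~\ref{lm:T}(iv), it holds
between $f_{n+1}(x,z)$ and $g_{n+1}(x,z)$. This completes the induction.

It remains to show that $R_n\to0$. Let $\bar X_0=x$ and
$\bar X_{t+1}=\rho(\bar X_t-b)+\bar Y_{t+1}$, with independent copies of
$\bar Y$. For $\gamma>0$, let $\sigma$ be the first date with
$\bar X_t\le b+\gamma$. Induction gives
$R_n(x)\le R_0(b+\gamma)+\PP\{\sigma>n\}$. Lemma~\ref{lm:run}, for a one-state
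chain with $\zeta_t=\bar Y_t-b$, shows that $\sigma<\infty$ almost surely. Let
$n\to\infty$ and then $\gamma\downarrow0$. We obtain $R_n\to0$ and $\fl=\fu$.
\end{proof}

For the remaining proof let $\bar p=\infty$, and put $N(f):=\max_zG_f(0,z)$. For
$f\in\cC$, the function $G_f$ is bounded and continuous in $i$, while
$A(i)\to\infty$ as $i\uparrow x-b$. So $T$ is well defined, and
Lemma~\ref{lm:T}(i)--(iv) hold with the same proofs. Taking $i=0$ gives
$Tf\le\max\{p^+,N(f)\}$. In particular, $f-p^+$ is bounded for every rule.

If $C\ge\max\{N(f),0\}$, then $Tf=\max\{p^+,\min\{Tf,C\}\}$. By \eqref{eq:inf},
$\min\{Tf,C\}$ is decreasing in $x$ and inherits the modulus of continuity of
$\min\{p^+,C\}$. Thus $T$ maps $\cC$ to itself, and $\{Tf:N(f)\le C\}$ is
equicontinuous at each point. Also, $T$ is continuous along pointwise convergent
sequences dominated by an element of $\cC$. It follows that
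Lemmas~\ref{lm:barrier} and~\ref{lm:pos} remain valid. The increasing iterations
used for $\fl$ and in Lemma~\ref{lm:sub} converge to rules whenever they start
below a supersolution in $\cC$.

\begin{proof}[Proof of Theorem~\ref{t:unb}]
(i) Let $w=\max\{p^+,Ch\}$. Then
\[
 G_w(i,z)\le\lambda Ch(z)-k
 +\sum_{\hat z}K(z,\hat z)\,\EE\bigl(p^+(Y(\hat z))-C\hm\bigr)^+ .
\]
The last term vanishes as $C\to\infty$. So for each large $C$ there is a
$\gamma>0$ with $G_w\le Ch-\gamma$. Taking $i=0$ shows that $w$ is a
supersolution, so a least rule $\fl$ exists. Any rule $g$ satisfies
$\fl\le g\le w$ for large $C$. Lemma~\ref{lm:barrier}(i) gives $g=\fl$.

(iii) Suppose $f\in\cC$ and $f\ge Tf$, and let $v(z):=\inf_xf(x,z)$. As there is
no ceiling, $v\ge Kv-k$. Let $\ell$ be the positive left eigenvector of $K$ whose
entries sum to one. Then
\begin{equation}\label{eq:left}
 (\lambda-1)\,\ell\cdot v\le k .
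\end{equation}
Since $v\ge\inf p$, the claim follows.

(ii) Let $f$ be a rule. If $\lambda=1$, the choice $i=i_f$ shows that $f+Ch$ is a
supersolution for every $C>0$. By Lemma~\ref{lm:sub}, there is a rule above $Ch$.
As $C$ is arbitrary, there are infinitely many rules.

Now let $\lambda>1$. Lemma~\ref{lm:T}(i)--(ii), with $i=i_u$, gives
\begin{equation}\label{eq:hom}
 T(tu)\le t\,Tu\qquad(u\in\cC,\ t\ge1).
\end{equation}
Put $\chi_n(x):=\min\{1,(n+1-x)^+\}$. For $a>0$, iterate the map
$u\mapsto\max\{Tu,a\chi_n\}$ from $p^+$. Since $f>0$, we have $a\chi_n\le tf$ for
some $t\ge1$. By \eqref{eq:hom}, the iterates stay below $tf$, and so they
increase to a fixed point $f_{a,n}$ of this map. For small $a$ we can take $t=1$,
so that $f_{a,n}\le f$. By \eqref{eq:hom} and induction, $f_{2a,n}\le2f_{a,n}$.
Finally, $f_{a,n}\ge a\chi_n$ yields a $\gamma>0$ such that
$N(f_{a,n})\ge\gamma a$ for all $a$ and all large $n$.

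Fix $C>N(f)$. For each large $n$, repeated doubling of a small $a$ produces an
$a_n$ such that $g_n:=f_{a_n,n}$ satisfies $C\le N(g_n)\le2C$. Then
$a_n\le2C/\gamma$ and $g_n\le\max\{p^+,2C,2C/\gamma\}$. By equicontinuity, along a
subsequence $a_n\to a$ and $g_n\to g\in\cC$ pointwise. Dominated convergence gives
$g=\max\{Tg,a\}$ and $N(g)\ge C$. Applying \eqref{eq:left} to $g$, with $k=0$,
shows that $a=0$. So $g$ is a rule with $N(g)\ge C$. As $C$ is arbitrary, there
are infinitely many rules.
\end{proof}

\end{document}
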